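# Bound Long-range Entanglement in Intrinsic Mixed-state Topological Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise that proliferates the fermions of the toric code destroys its quantum memory but not its long-range entanglement. The resulting phase is believed to contain no pure state, but existing arguments exclude only pure states assumed to have a modular anyon theory. Here we exclude all pure states, at every error rate above the memory threshold. This holds even for connecting channels with a small constant error and a depth proportional to the linear system size. The entanglement is in fact bound: every pure state locally distillable from a fixed number of copies is trivial. Both results follow from a splitting theorem for local channels that map a stack of toric codes to a nearly pure state. For a single $\mathbb Z_2$ toric code, such a channel either has a trivial output or can be locally reversed on the whole code space. We also prove, for maximally decohered stacks of $\mathbb Z_N$ toric codes, the criterion for intrinsic mixedness proposed by Ellison and Cheng.

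## I. INTRODUCTION

Topological order (TO) prepared on a noisy device is described by a mixed state. Two such states are usually placed in the same phase when shallow local channels convert each into the other [1,2]. Strong noise destroys the quantum memory of the toric code [3], but Wang, Wu, and Wang [4] found that the result need not be trivial. If the noise creates only the fermion $f=em$, an anomalous strong 1-form symmetry survives and keeps the state long-range entangled (LRE). From the presence of this entanglement without quantum memory, they inferred that no pure state has the same order. They called it intrinsic mixed-state TO.

The long-range entanglement is now well established. It has been shown to be robust to approximation [5], to be bipartite [6], and to extend to other higher-form anomalies [7]. The anomaly also survives weak generic noise [8].

The absence of a pure representative is less settled. Sohal and Prem [9] and Ellison and Cheng [10] describe these phases by anyon theories that may be non-modular. Reference [10] argues that a phase is intrinsically mixed unless its theory is a product of a modular theory and transparent bosons. Reference [11] proposes a general categorical description of the channels between phases, and Ogata [12] proves monotonicity results for anyon data under exact finite-depth channels in infinite volume. To exclude a pure state along these lines, one needs to know that it has a modular anyon theory. The recent account in Ref. [13] accordingly states the conclusion for gapped ground states under a modularity assumption. It also shows that three proposed entanglement markers vanish for the fermion-decohered state.

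This leaves a basic question: Does the phase contain any pure state at all, whether or not it has a gapped parent Hamiltonian or an anyon description? We prove that it does not, for every error rate above the memory threshold (Theorem 1). We also show that no nontrivial pure state can be locally distilled from it. The state therefore costs long-range entanglement to prepare but returns none in pure form, in analogy with bound entanglement [14].

The main tool is a splitting theorem (Theorem 2). If a local channel maps a code state to a nearly pure state, then exchanging the outputs of two copies is an approximate symmetry of two codes. We show that this symmetry divides the anyons between the output and the environment. The $\mathbb Z_2$ toric code admits no proper division, which gives an all-or-nothing law (Theorem 3). This law justifies the inference of Ref. [4] for arbitrary local noise. It also strengthens a result of Ref. [2], that the memory survives if the toric code itself can be locally recovered: recovering any nontrivial pure state is enough.

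Several ingredients come from earlier work. We use the commutator method of Bravyi and König [15], and the fact that locality-preserving symmetries permute anyons [16], in an approximate form that we derive. The idea that sparse defects trivialize a two-dimensional code is from Hastings [17]. Anyon theories are known to multiply under stacking in the operator-algebraic setting [18]. States with trivial anyon theory that obey entanglement axioms can be prepared by growing patches and filling holes [19]. Our argument assumes nothing about the output except approximate purity, and its errors do not grow with the system size.

Section II states the result for the decohered toric code. Section III proves the splitting theorem. Section IV applies it to fermionic noise and then to other anyons, and Section V discusses open problems. The appendices contain three auxiliary estimates obtained by known methods.

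## II. DECOHERED TORIC CODE AS A PHASE WITHOUT PURE STATES

### A. Local channels

We work on an $L\times L$ torus. A site is a unit cell, and distances are measured in the maximum norm. A circuit consists of layers of gates with disjoint supports. Its *range* is the sum over layers of the largest gate diameter, so a circuit of range $r$ spreads an operator by at most $r$.

A *local channel of range $r$* attaches to each site an ancilla of any finite dimension in the state $|0\rangle$, applies a circuit of range at most $r$, and discards a tensor factor of each site. Ranges add under composition. We take $r\ge2$ to be an integer.

We write $\rho\xrightarrow{r,\epsilon}\sigma$ if such a channel maps $\rho$ to within trace distance $\epsilon$ of $\sigma$. If this holds with $\rho$ a pure product state, we call $\sigma$ *$(r,\epsilon)$-trivial*.

**Definition 1.** A family of states $\rho_L$ is *intrinsically mixed* if there are constants $c,\epsilon>0$ such that, for all large $L$, no pure state $\psi$ satisfies both $\rho_L\xrightarrow{cL,\epsilon}\psi$ and $\psi\xrightarrow{cL,\epsilon}\rho_L$.

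In particular, this rules out equivalence to a pure state through channels of constant or polylogarithmic depth with vanishing error.

### B. The model and its memory threshold

Let $A_v=\prod_{i\in v}X_i$ and $B_p=\prod_{i\in p}Z_i$ be the toric-code stabilizers. Let $\rho_0$ be any code state, pure or mixed. The model of Ref. [4] is

$$\rho=\mathcal N^z\circ\mathcal N^f[\rho_0].\tag{1}$$

On each edge $i$ independently, $\mathcal N^f$ applies $Z_iX_{i+\boldsymbol\delta}$ with probability $p_f\le\frac12$, where $\boldsymbol\delta=(\frac12,-\frac12)$. Similarly, $\mathcal N^z$ applies $Z_i$ with probability $p_z$.

Let $F$ be the random set of edges hit by $\mathcal N^f$. It creates fermions at $s=\partial F$. For each $s$ fix an edge set $F_s$ with boundary $s$, and let $n=(n_x,n_y)\in\mathbb Z_2^2$ be the winding numbers of $F+F_s$. The coherent information computed in Ref. [4] equals $2\log2-H_L(p_f)$, where $H_L=H(n|s)$ is a conditional Shannon entropy. We define the memory threshold by

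$$p_c=\inf\{p_f:\ \liminf_{L\to\infty}H_L(p_f)>0\}.\tag{2}$$

Adding independent errors cannot lower $H_L$, so $\liminf_L H_L(p_f)>0$ for every $p_f>p_c$. Published numerics for the random-bond Ising model give $p_c\approx0.109$ [3,4]. Our proofs do not use this value. Appendix A gives the rigorous bound $p_c\le(2-\sqrt2)/4<0.147$.

### C. Bound long-range entanglement

**Theorem 1.** Let $\rho$ be the state (1) with $p_c<p_f\le\frac12$.

(i) For every $k\ge1$ there are constants $C,\epsilon_0>0$, depending only on $k$ and $p_f$, with the following property. Let $L$ be large, $r\le L/C$ and $\epsilon\le\epsilon_0$. If a stack of $k$ copies satisfies $\rho^{\otimes k}\xrightarrow{r,\epsilon}\psi$ with $\psi$ pure, then $\psi$ is $(Cr,C\sqrt\epsilon)$-trivial.

(ii) If also $0\le p_z\le10^{-5}$, then $\rho$ is intrinsically mixed.

The case $p_z=0$ covers the fermion-decohered toric code throughout the regime without quantum memory. The bound on $p_z$ is not optimized. Its purpose is to show that the conclusion holds in an open region of the phase diagram, where the 1-form symmetry is no longer exact. We give the proof in Section IV A.

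## III. GENERALITIES: PURE OUTPUTS, REPLICA EXCHANGE, AND SPLITTING OF ANYONS

### A. Setting

Consider $k$ layers of the $\mathbb Z_N$ toric code. The anyons $a=(a_e,a_m)$ form the group $\mathcal A=\mathbb Z_N^k\oplus\mathbb Z_N^k$. With $\zeta=e^{2\pi i/N}$, the exchange phase is $\theta(a)=\zeta^{a_e\cdot a_m}$. The braiding phase is $\zeta^{\omega(a,b)}$, where

$$\omega(a,b)=a_e\cdot b_m+a_m\cdot b_e \pmod N$$

is nondegenerate. To each site we assign the stabilizers $A_v$ and $B_{v+\boldsymbol\delta}$ of every layer. Their eigenvalues define the *charge* of the site, an element of $\mathcal A$.

We use three kinds of string operators, all products of single-qudit Pauli operators.

- Open strings move charge between sites.
- The loop $W^b_{\partial D}$ around a set $D$ of sites is a product of stabilizers. It has eigenvalue $\zeta^{\omega(b,a)}$ when the total charge in $D$ is $a$.
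- The straight noncontractible loops $W_x^a,W_y^a$ generate the logical Pauli group. Their logical action does not depend on their position, parallel loops commute, and $W_x^aW_y^b=\zeta^{\omega(a,b)}W_y^bW_x^a$.

Let $\mathcal N$ be a local channel with circuit $U$, output $S$ and discarded environment $E$. We regard its ancillas as part of the code. The *checks* are then the stabilizers together with the conditions that each ancilla be in $|0\rangle$. They define a code space $\mathcal C$ of dimension $|\mathcal A|$, with projector $\Pi$, and $\mathcal N[\sigma]=\mathrm{tr}_E\,U\sigma U^\dagger$.

A *syndrome state* has all ancillas in $|0\rangle$ and a definite charge at every site. Syndrome states of one or several copies of the code have two standard properties.

**(T1)** The reduced state on a square of side at most $L/2$ depends only on the values of the checks touching it. In particular, $\Pi O\Pi\propto\Pi$ for $O$ supported in such a square.

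**(T2)** If $O$ is supported in such a square and no check touches the supports of both $O$ and $O'$, then $\langle OO'\rangle=\langle O\rangle\langle O'\rangle$.

Property (T2) follows from (T1), because the projector $\Pi'$ onto the given syndrome obeys $\Pi'OO'\Pi'=\Pi'O\Pi'O'\Pi'$.

Finally, to *gather* a rectangle $D$ means to measure the charges of its sites, move them all to its central site with strings, and reset its ancillas. This channel acts within distance 1 of $D$ and leaves the checks of all other sites unchanged.

### B. The splitting theorem

**Theorem 2.** There are constants $C,\epsilon_0>0$, depending only on $N$ and $k$, with the following property. Let $\mathcal N$ be a local channel of range $r\le L/C$. Suppose that $\langle\psi|\mathcal N[\rho_0]|\psi\rangle\ge1-\epsilon$ for some code state $\rho_0$, some pure state $\psi$ and some $\epsilon\le\epsilon_0$. Then there is a decomposition

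$$\mathcal A=\mathcal A_S\oplus\mathcal A_E,\qquad\omega(\mathcal A_S,\mathcal A_E)=0,\tag{3}$$

for which the following hold.

(a) For each $a\in\mathcal A_S$ and $\nu\in\{x,y\}$, some operator $O$ on $S$ with $\|O\|\le1$ satisfies $\|\Pi\,\mathcal N^\dagger[O]\,\Pi-W_\nu^a\Pi\|\le C\sqrt\epsilon$.

(b) If $\mathcal A_S=0$, then $\psi$ is $(Cr,C\sqrt\epsilon)$-trivial.

(c) If $\mathcal A_E=0$, then a local channel of range $Cr$ inverts $\mathcal N$ on the whole code space, up to error $C\sqrt\epsilon$ in diamond norm.

Three remarks will help in reading the proof.

1. The hypothesis involves a single input state. The constants do not depend on $L$, $r$ or the ancilla dimension.
2. By (3), $\omega$ is nondegenerate on $\mathcal A_S$. Modularity is thus derived from purity and need not be assumed.
3. We write $X\approx Y$ when the difference is $O(\sqrt\epsilon)$ in the vector, operator or trace norm, as appropriate. Implied constants depend only on $N$ and $k$.

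### C. Proof of the splitting theorem

By convexity, some pure code state $\phi_0$ satisfies the hypothesis. Then $\|U\phi_0-\psi\otimes\chi\|\le\sqrt{2\epsilon}$ for some unit vector $\chi$ on $E$. Take two copies of the system, let $\Sigma_S$ and $\Sigma_E$ exchange their $S$ and $E$ factors, and define

$$G=(U^\dagger)^{\otimes2}\,\Sigma_S\,U^{\otimes2},\qquad G'=(U^\dagger)^{\otimes2}\,\Sigma_E\,U^{\otimes2}.$$

These are commuting Hermitian unitaries that spread operators by at most $2r$. Their product is the full swap $\Sigma$. Since $\Sigma_S$ fixes $(\psi\otimes\chi)^{\otimes2}$,

$$\|G\phi_0^{\otimes2}-\phi_0^{\otimes2}\|^2\le32\epsilon.\tag{4}$$

For any states $\sigma$ and $\sigma'$, the state of the second copy after applying $G$ is

$$\mathrm{tr}_1\,G(\sigma\otimes\sigma')G=U^\dagger(\mathcal N[\sigma]\otimes\xi)U,\qquad\xi=\mathrm{tr}_S\,U\sigma'U^\dagger.\tag{5}$$

Divide the torus into rectangular cells $u$ with sides between $r$ and $2r$. Let $Q_u$ project onto the states in which some check of cell $u$ is violated in either copy. Put $\Pi_2=\Pi\otimes\Pi$. By (T1), $\Pi_2GQ_uG\Pi_2=\epsilon_u\Pi_2$ for some number $\epsilon_u$.

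**Lemma 1.** $\sum_u\epsilon_u=O(\epsilon)$, and $G\Pi_2\approx\Pi_2G$.

*Proof.* Color the cells with a bounded number of colors so that cells of equal color are at least $10r$ apart. By (T2), the projectors $GQ_uG$ of one color describe independent events in $\phi_0^{\otimes2}$. By (4), the probability that any of them occurs is at most $32\epsilon$. Hence $\prod_u(1-\epsilon_u)\ge1-32\epsilon$ within each color, and that color contributes at most $-\ln(1-32\epsilon)$ to the sum.

Since $1-\Pi_2\le\sum_uQ_u$, we get $\|(1-\Pi_2)G\Pi_2\|^2\le\sum_u\epsilon_u$. The second claim follows because $G$ is Hermitian. ∎

Thus $g=\Pi_2G\Pi_2$ obeys $g^2\approx1$ on $\mathcal C\otimes\mathcal C$, a space whose dimension does not depend on $L$. We label the anyons of two copies by $\mathbf a\in\mathcal A^2$, and extend $\omega$ by summing over the copies. We need one elementary fact about operators on this space.

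**(P)** Suppose that $T^\dagger T\approx1$, and that for each logical loop $W$ there is a scalar $\lambda_W$ with $TW\approx\lambda_WWT$. Then $T$ is approximately a phase times a logical Pauli operator.

Indeed, $W^N=1$ forces $\lambda_W^N\approx1$. Choose a Pauli operator $P$ whose commutation phases with a set of independent generators are the nearest $N$th roots of unity. Then $P^\dagger T$ approximately commutes with all Pauli operators. It is therefore close to its average over Pauli conjugations, which is a scalar.

**Lemma 2.** For $\nu\in\{x,y\}$ there is an automorphism $\alpha_\nu$ of $\mathcal A^2$ such that $gW_\nu^{\mathbf a}g\approx W_\nu^{\alpha_\nu\mathbf a}$ up to a phase. Moreover,

$$\alpha_\nu^2=1,\qquad\omega(\alpha_x\mathbf a,\mathbf b)=\omega(\mathbf a,\alpha_y\mathbf b).\tag{6}$$

*Proof.* The operator $\tilde W=GW_x^{\mathbf a}G$ is a product of commuting unitaries, one for each site of the loop, each supported within $2r$ of its site. Consider

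$$K=\tilde W^\dagger\,(W_y^{\mathbf b})^\dagger\,\tilde W\,W_y^{\mathbf b}.$$

All factors far from the crossing of the two loops cancel. So $K$ is supported within $6r$ of the crossing and depends only on the parts of the strings in that region. By (T1), $\Pi_2K\Pi_2$ is a scalar.

By Lemma 1, $T=gW_x^{\mathbf a}g\approx\Pi_2\tilde W\Pi_2$ therefore approximately commutes with each $W_y^{\mathbf b}$ up to a scalar. It also approximately commutes with each $W_x^{\mathbf b}$, which can be placed far from $\tilde W$. By (P), $T$ is close to a Pauli operator that commutes with all $x$ loops, and such an operator is itself an $x$ loop up to a phase. The same argument applies with $x$ and $y$ exchanged.

Pauli operators with different labels are orthogonal in the trace inner product. For small $\epsilon$, approximate relations among them therefore give exact relations among their labels. Conjugation by $g$ approximately preserves products and squares to the identity. Hence $\alpha_\nu$ is additive, $\alpha_\nu^2=1$, and $\omega(\alpha_x\mathbf a,\alpha_y\mathbf b)=\omega(\mathbf a,\mathbf b)$. This gives (6). ∎

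The next lemma relates this logical action to the action on individual anyons.

**Lemma 3.** The two automorphisms agree: $\alpha_x=\alpha_y=:\alpha$. Suppose that two copies are in a syndrome state with charge $\mathbf a$ at a site $o$ and no other charge within distance $60r$. Let $D$ be a square centered at $o$, with radius between $20r$ and $40r$. After $G$ is applied, the total charge in $D$ equals $\alpha\mathbf a$ with probability $1-O(\sqrt\epsilon)$.

*Proof.* We compute the expectation value of $\tilde W=GW^{\mathbf b}_{\partial D}G$. By (T1) we may replace the state by $w\Phi$. Here $\Phi\in\mathcal C\otimes\mathcal C$, and $w$ is a string of length $60r$ in the $x$ direction that creates $\mathbf a$ at $o$. Lemma 1 gives $\tilde W^\dagger\Phi\approx\Phi$, so

$$\langle\Phi|w^\dagger\tilde Ww|\Phi\rangle\approx\langle\Phi|\tilde W^\dagger w^\dagger\tilde Ww|\Phi\rangle.$$

The string $w$ crosses $\partial D$ once, on a side parallel to $y$. As in Lemma 2, the commutator on the right depends only on the strings near this crossing. We may thus extend $w$ and that side to noncontractible loops.

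By Lemma 2, the result is approximately the phase that the bare loop $W_{\partial D}^{\alpha_y\mathbf b}$ would give. Using (6),

$$\langle\tilde W\rangle\approx\zeta^{\omega(\alpha_y\mathbf b,\mathbf a)}=\zeta^{\omega(\mathbf b,\alpha_x\mathbf a)}\qquad\text{for all }\mathbf b.$$

A Fourier transform in $\mathbf b$ shows that the charge is $\alpha_x\mathbf a$ with probability $1-O(\sqrt\epsilon)$. We could equally have taken $w$ in the $y$ direction, which gives $\alpha_y\mathbf a$ for the same measurement. Hence $\alpha_x=\alpha_y$. ∎

A third copy now fixes the form of $\alpha$.

**Lemma 4.** There is a decomposition (3), with projections $\pi_S$ and $\pi_E$ onto its summands, such that

$$\alpha(a,b)=(\pi_Ea+\pi_Sb,\ \pi_Sa+\pi_Eb).\tag{7}$$

*Proof.* Since $G$ commutes with $\Sigma$, the map $\alpha$ has the form (7) for some endomorphisms $\pi_S,\pi_E$ of $\mathcal A$. The action of $G'=G\Sigma$ is obtained by exchanging them.

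On three copies, $G_{12}$ commutes with $G'_{23}$, because one exchanges only $S$ factors and the other only $E$ factors. Both approximately preserve $\mathcal C^{\otimes3}$, so their actions on labels commute. Multiplying these actions in the two orders gives

$$\begin{pmatrix}\pi_E&\pi_S^2&\pi_S\pi_E\\ \pi_S&\pi_E\pi_S&\pi_E^2\\0&\pi_E&\pi_S\end{pmatrix}=\begin{pmatrix}\pi_E&\pi_S&0\\ \pi_S^2&\pi_S\pi_E&\pi_E\\ \pi_E\pi_S&\pi_E^2&\pi_S\end{pmatrix}.$$

Thus $\pi_S$ and $\pi_E$ are idempotent, and $\pi_S\pi_E=\pi_E\pi_S=0$. From $\alpha^2=1$ we then get $\pi_S+\pi_E=1$. Finally, (6) gives $\omega(\pi_Sa,b)=\omega(a,\pi_Sb)$, so the images $\mathcal A_S$ and $\mathcal A_E$ are orthogonal. ∎

Now divide the torus into rectangular blocks with sides between $200r$ and $400r$ and central sites $o_j$. Starting from a product state, gather every block. This takes a bounded number of layers and produces an $(O(r),0)$-trivial state $\tau$. It is a mixture of syndrome states, each with some charges $a_j$ at the sites $o_j$ and no other charges. Let $D_j$ and $D_j'$ be the squares of radius $20r$ and $40r$ around $o_j$.

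**Lemma 5.** Put copy 1 in any of these syndrome states and copy 2 in any code state, and apply $G$. Except with probability $O(\epsilon)$, copy 2 satisfies all checks outside $\bigcup_jD_j$ and has total charge $\pi_Sa_j$ in $D_j$ for every $j$.

*Proof.* A cell that contains a site outside $\bigcup_jD_j$ is far from all the charges. By (T1), it has a violated check with probability $\epsilon_u$. These probabilities sum to $O(\epsilon)$ by Lemma 1.

Let $Y_j$ be the event that the charge of copy 2 in $D_j$ differs from $\pi_Sa_j$, and define $Y_j'$ in the same way for $D_j'$. Lemmas 3 and 4 give $\Pr(Y_j')\le\frac12$ for small $\epsilon$. The two events are determined by loop operators on $\partial D_j$ and $\partial D_j'$. These remain well separated after conjugation by $G$, so the events are independent by (T2).

If $Y_j$ occurs and $Y_j'$ does not, some site of $D_j'\setminus D_j$ is charged. Therefore

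$$\tfrac12\Pr(Y_j)\le\Pr(Y_j)\,[1-\Pr(Y_j')]\le\sum_{u\text{ meeting }D_j'\setminus D_j}\epsilon_u.$$

Each cell appears for at most one $j$, so $\sum_j\Pr(Y_j)=O(\epsilon)$. ∎

*Proof of Theorem 2.* Lemma 4 provides (3). Below we use (5) with $\sigma'=\phi_0$, so that $\xi\approx\chi$. Define the channel $\mathcal R[\,\cdot\,]=U^\dagger(\,\cdot\otimes\xi)U$.

(a) For $a\in\mathcal A_S$, Eq. (7) gives $\alpha(0,a)=(a,0)$. Hence, up to a phase,

$$\Pi_2G(1\otimes W_\nu^a)G\Pi_2\approx(W_\nu^a\otimes1)\Pi_2.$$

By (5), we can take $O=\mathcal R^\dagger[W_\nu^a]$ with this phase removed.

(b) Here $\alpha=1$. By (P), $g\approx P_1\otimes P_2$ for Pauli operators $P_1,P_2$, with the phase included. For all pure code states $\phi,\phi'$,

$$\langle\phi\otimes\phi'|g|\phi\otimes\phi'\rangle=\mathrm{tr}\big(\mathcal N[\phi]\,\mathcal N[\phi']\big)\ge0.$$

Choose $\phi$ and $\phi'$ to be eigenvectors of $P_1$ and $P_2$. Every eigenvalue of $P_1\otimes P_2$ is then seen to be close to a nonnegative number, and hence to 1. Thus $G\Pi_2\approx\Pi_2$. Inserting this in (5), conjugating by $U$ and tracing out $E$ gives

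$$\mathcal N[\sigma]\approx\psi\qquad\text{for every code state }\sigma.\tag{8}$$

Let $\mathcal K_j$ be the channel that gathers $D_j$. By (5) and Lemma 5 with $\pi_S=0$, the state $(\prod_j\mathcal K_j)\circ\mathcal R\circ\mathcal N[\tau]$ has weight $1-O(\epsilon)$ in $\mathcal C$. It is therefore within $O(\sqrt\epsilon)$ of a code state. Applying (8), we find

$$\psi\approx\mathrm{tr}_E\Big(\prod_j\tilde{\mathcal K}_j\Big)\big[\mathcal N[\tau]\otimes\xi\big],\qquad\tilde{\mathcal K}_j[\,\cdot\,]=U\mathcal K_j[U^\dagger\cdot U]U^\dagger.\tag{9}$$

Each $\tilde{\mathcal K}_j$ acts within $22r$ of $o_j$. Because $E$ is traced out, the right side of (9) depends on $\xi$ only through its marginal on these patches. By (T2), that marginal is a product over $j$.

We can therefore prepare the right side of (9) from a product state in four steps:

1. Prepare $\tau$ and apply $\mathcal N$.
2. Prepare the marginal of $\xi$ on each patch, using one gate per patch.
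3. Apply all the $\tilde{\mathcal K}_j$ in parallel.
4. Discard $E$.

The total range is $O(r)$, which proves (b).

(c) Apply the proof of (b) with $S$ and $E$ exchanged. It shows that $\chi$ is $(O(r),O(\sqrt\epsilon))$-trivial and that $G'\Pi_2\approx\Pi_2$. The first statement implies that $\mathcal R$ is within $O(\sqrt\epsilon)$ of a local channel of range $O(r)$. The second gives $G\Pi_2\approx\Sigma\Pi_2$. By (5), $\mathcal R\circ\mathcal N$ is then within $O(\sqrt\epsilon)$ of the identity on $\mathcal C$, also in the presence of a reference system. ∎

### D. An all-or-nothing law

**Theorem 3.** Let $k=1$ and let $N$ be a power of two. Under the hypotheses of Theorem 2, either $\psi$ is trivial as in (b), or $\mathcal N$ is locally reversible as in (c).

*Proof.* Suppose that both summands in (3) are nonzero. The group $\mathcal A$ has exactly four elements with $2a=0$. Each summand therefore contains two of them and is cyclic. Let $a$ and $b$ be generators of the two summands. Then $\omega(a,a)=2a_ea_m$ and $\omega(b,b)$ are even, and $\omega(a,b)=0$. So $\omega$ takes only even values, which contradicts $\omega(e,m)=1$. ∎

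Some restriction on $N$ is needed. The $\mathbb Z_6$ code, for example, is a stack of a $\mathbb Z_2$ code and a $\mathbb Z_3$ code, and either layer can be discarded.

**Corollary.** Let $\mathcal E$ be any local noise channel of bounded range acting on such a code. Suppose there is $\eta>0$ such that, for all large $L$, the state $\mathcal E[\rho_0]$ is not $(\eta L,\eta)$-trivial and no channel inverts $\mathcal E$ on the code space to accuracy $\eta$. Then $\mathcal E[\rho_0]$ is intrinsically mixed.

*Proof.* Suppose that $\mathcal E[\rho_0]$ is connected in both directions to a pure state $\psi$, with sufficiently small $c$ and $\epsilon$. Apply Theorem 3 to $\mathcal E$ followed by the channel that produces $\psi$. In the first case $\psi$ is trivial, and hence so is $\mathcal E[\rho_0]$. In the second case $\mathcal E$ can be inverted. Both contradict the hypotheses. ∎

Long-range entanglement without quantum memory therefore excludes every pure state, for Pauli and non-Pauli noise alike.

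## IV. APPLICATIONS TO INTRINSIC MIXED-STATE TO

For $a\in\mathcal A$, let $\mathcal H_a$ be the subspace in which the charge of every site braids trivially with $a$. Equivalently, all the loops $W^a_{\partial D}$ equal 1 there. The following lemma is an approximate form of Theorem 1 of Ref. [4]. Bounds of this kind are known [5,7], and Appendix B gives a proof for our class of channels.

**Lemma 6.** If $\theta(a)\ne1$, there are constants $c_0,\eta_0>0$ such that every $(r,0)$-trivial state with $r\le c_0L$ has weight at most $1-\eta_0$ in $\mathcal H_a$.

### A. Fermion-decohered toric code

*Proof of Theorem 1.* (i) Apply Theorem 2 with $N=2$ to the noise on all $k$ layers followed by the channel that produces $\psi$. The combined range is $r+O(1)$. By part (b), it suffices to show that $\mathcal A_S=0$.

Let $f_i$ be the fermion of layer $i$, and suppose that $\omega(a,f_i)=1$ for some $a\in\mathcal A_S$. Choose a uniformly random sign $\mu$. Take as input the maximally mixed code state $\rho_\mu$ with $W_x^a=\mu$. By part (a), $\mu$ can be guessed from the output with error probability $O(\sqrt\epsilon)$. It can then be guessed at least as well from the state in which only $\mathcal N^f$ on layer $i$ has acted, since the other channels can be applied afterwards.

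For a given error set $F$, that state is $\rho_{\mu'}$ conjugated by the fermion string on $F_s$, where $\mu'=(-1)^{n_y}\mu$. It depends only on $s$ and $\mu'$, and $\mu'$ is independent of $(s,n_y)$. Hence $n_y$ can be guessed from $s$ with error probability $O(\sqrt\epsilon)$. Using $W_y^a$ gives the same conclusion for $n_x$.

By Fano's inequality, $H_L(p_f)$ is then bounded by a function of $\epsilon$ that vanishes as $\epsilon\to0$. For small enough $\epsilon_0$, this contradicts $p_f>p_c$.

Every element of $\mathcal A_S$ therefore braids trivially with all the $f_i$, so $\mathcal A_S\subseteq\langle f_1,\dots,f_k\rangle$. The form $\omega$ vanishes on this group but is nondegenerate on $\mathcal A_S$. Hence $\mathcal A_S=0$.

(ii) Suppose that $\rho\xrightarrow{cL,\epsilon}\psi$ and $\psi\xrightarrow{cL,\epsilon}\rho$. By (i), $\rho$ is $(O(cL),O(\sqrt\epsilon))$-trivial. If $p_z=0$, then $\rho$ is supported in $\mathcal H_f$. If $0<p_z\le10^{-5}$, Appendix C gives a local channel of range $O(\log L)$ that maps $\rho$ to a state with weight $1-o(1)$ in $\mathcal H_f$. In both cases Lemma 6 is violated once $c$ and $\epsilon$ are small enough. ∎

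### B. Proliferation of other anyons

Let $\mathcal B\subseteq\mathcal A$ be a subgroup. The maximal decoherence channel $\mathcal E_{\mathcal B}$ applies, independently for each pair of adjacent sites, the shortest string of a uniformly random anyon in $\mathcal B$. The anyons that still generate strong symmetries form the group $\mathcal B^\perp=\{a:\omega(a,\mathcal B)=0\}$. The next theorem establishes the criterion of Ref. [10] for these states, against all pure states.

**Theorem 4.** For any $N$, $k$ and code state $\rho_0$, the state $\rho=\mathcal E_{\mathcal B}[\rho_0]$ is intrinsically mixed unless $\mathcal B^\perp=\mathcal M\oplus\mathcal D$, where $\omega$ is nondegenerate on $\mathcal M$ and $\mathcal D$ consists of bosons that braid trivially with all of $\mathcal B^\perp$.

*Proof.* Suppose that $\rho\xrightarrow{r,\epsilon}\psi$ and $\psi\xrightarrow{r,\epsilon}\rho$, with $r/L$ and $\epsilon$ sufficiently small. Dilate $\mathcal E_{\mathcal B}$ by a circuit $U_1$ of controlled strings, with control registers $E_1$. Let $U_2$ and $E_2$ be the circuit and environment of the channel from $\rho$ to $\psi$. Apply Theorem 2 to the composite channel $\mathcal N$, for which $U=U_2U_1$ and $E=E_1E_2$.

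For $b\in\mathcal B$, conjugating a code state by $W_y^b$ does not change its image under $\mathcal E_{\mathcal B}$. This conjugation multiplies the eigenvalue of $W_x^a$ by $\zeta^{\omega(a,b)}$. Part (a) therefore gives $\mathcal A_S\subseteq\mathcal B^\perp$, so

$$\mathcal B^\perp=\mathcal A_S\oplus\mathcal D,\qquad\mathcal D=\mathcal B^\perp\cap\mathcal A_E.$$

It remains to show that $\theta=1$ on $\mathcal D$. This also implies that $\omega$ vanishes on $\mathcal D$.

We first show that the state $\xi_2$ left in $E_2$ on input $\rho$ is trivial. The round trip $\psi\to\rho\to\psi$ has a nearly pure output, so its dilation maps $\psi$ approximately to $\psi\otimes\kappa$ for some pure state $\kappa$. The $E_2$ marginal of $\kappa$ is close to $\xi_2$. Follow $\mathcal N$ by $t=\lfloor\log_2|\mathcal A|\rfloor+1$ round trips, and let $V$ be the total dilation. This produces $t$ approximate copies of $\kappa$ in disjoint registers. Treating each register in turn as the output, Theorem 2 gives subgroups $\mathcal A_1,\dots,\mathcal A_t$ on which $\omega$ is nondegenerate.

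Take $a\in\mathcal A_i$ and $b\in\mathcal A_j$ with $i\ne j$. Let $O$ and $O'$ be the operators that part (a) provides for $W_x^a$ and $W_y^b$. Since $\|O\|\le1$ and $W_x^a$ is unitary, part (a) implies that $\|OV\Pi-VW_x^a\Pi\|$ is at most of order $\epsilon^{1/4}$, and likewise for $O'$. The operators $O$ and $O'$ act on different registers and commute, so $\omega(a,b)=0$.

The subgroups $\mathcal A_i$ are thus mutually orthogonal, and nondegeneracy makes their sum direct. Since $2^t>|\mathcal A|$, one of them is zero. By part (b), $\kappa$ is $(O(r),O(\sqrt\epsilon))$-trivial. The same then holds for $\xi_2$ and for

$$\sigma=U_2^\dagger(\mathcal N[\tau]\otimes\xi_2)U_2,$$

where $\tau$ is the state defined before Lemma 5.

Now let $d\in\mathcal D$. By (5), $\sigma$ is obtained from $\mathrm{tr}_1G(\tau\otimes\rho_0)G$ by applying $U_1$ and discarding $E_1$. Because $d\in\mathcal B^\perp$, the circuit $U_1$ commutes with every $W^d_{\partial D}$. These loops therefore have the same joint distribution in both states.

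Because $d\in\mathcal A_E$, it braids trivially with each $\pi_Sa_j$. By Lemma 5, except with probability $O(\epsilon)$, the $d$ loops around every $D_j$ and around every other site equal 1. Gathering the $D_j$ thus turns $\sigma$ into a state with weight $1-O(\epsilon)$ in $\mathcal H_d$. This state is still $(O(r),O(\sqrt\epsilon))$-trivial, so Lemma 6 forces $\theta(d)=1$. ∎

Theorem 4 applies whenever $\mathcal B^\perp$ contains a transparent fermion, whatever other anyons are present. It also applies to the $\mathbb Z_4$ toric code with $\mathcal B=\langle em\rangle$, considered in Refs. [4,9,10]. There $\mathcal B^\perp=\langle e^3m\rangle\cong\mathbb Z_4$ is indecomposable, contains the transparent anyon $e^2m^2$, and has $\theta(e^3m)=-i$. It is therefore not of the exceptional form, and its phase contains no pure state.

## V. DISCUSSION

We have shown that the fermion-decohered toric code has no pure representative anywhere above its memory threshold, and that its long-range entanglement cannot be locally distilled into pure form. The reason is that purity of an output creates a replica symmetry, and this symmetry forces the output to carry an orthogonal direct summand of the anyon group. A transparent fermion cannot be such a summand, although its exchange statistics suffice to make the state LRE.

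Several questions remain open. First, we have not proved the converse of Theorem 1. For a pure initial state, equivalence to the toric code is expected for all $p_f<p_c$, as supported by the Markov-length analysis of Ref. [20]. Second, the condition $p_z\le10^{-5}$ should extend up to the threshold for phase errors found in Ref. [4]. Third, our constants depend on the number of copies, so we have not addressed distillation from a number of copies that grows with $L$. Finally, we have treated only stacks of toric codes as parent states. Twisted parents, such as the double semion model of Ref. [4], and non-Abelian parents require further work.

## APPENDIX A: UPPER BOUND ON THE MEMORY THRESHOLD

We use the following comparison with the erasure channel [21], which also underlies information-percolation bounds [22]. Let $X$ be a random bit string, and let $Y$ be obtained by flipping its bits independently with probability $p$. For any function $h$,

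$$I(h(X);Y)\le I(h(X);X_J\,|\,J),$$

where the random set $J$ contains each coordinate independently with probability $(1-2p)^2$.

Take $X$ to be a uniformly random cycle on the torus, $h(X)$ its homology class, and $Y=X+F$. Then $\partial Y=s$ and $h(X)=h(Y+F_s)+n$. The cycle $Y+F_s$ is uniform and independent of $F$, so $H(h(X)|Y)=H_L(p_f)$.

Let $d(J^c)$ be the dimension of the space of homology classes represented by cycles inside the erased set $J^c$. Given $J$ and $X_J$, the class $h(X)$ is uniform on a coset of this space. Hence

$$H_L(p_f)\ge\mathbb E[d(J^c)]\log2.$$

A dual homology class has zero intersection with all cycles in $J^c$ exactly when it has a representative that crosses only edges of $J$. So $d(J^c)+d^*(J)=2$, where $d^*$ is the analogous dimension on the dual lattice. At erasure probability $\frac12$, self-duality gives $\mathbb E[d]=1$, and $\mathbb E[d]$ increases with the erasure probability. Thus $H_L\ge\log2$ whenever $(1-2p_f)^2\le\frac12$, which proves $p_c\le(2-\sqrt2)/4$.

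## APPENDIX B: PROOF OF LEMMA 6

Let $V|0\rangle$ purify the trivial state, where $V$ has range $r$. Suppose its weight in $\mathcal H_a$ is $1-\eta$. In this appendix, $\approx$ denotes an error $O(\sqrt\eta)$.

We use the open $a$ strings obtained by cutting the loops $W^a_{\partial D}$. Let $T_0$ run from a point $o$ to a junction. Let $T_1,T_2,T_3$ run from the junction in the other three lattice directions to points $o_1,o_2,o_3$. Each has length $100r$. The exchange relation [23] for the $T_i$ implies that the strings $S_i=T_iT_0$ satisfy

$$S_1^\dagger S_2S_3^\dagger=\theta(a)^{\pm1}\,S_3^\dagger S_2S_1^\dagger.\tag{B1}$$

Let $D$ and $D_i$ be the squares of radius $10r$ around $o$ and $o_i$. The vector $\varphi_i=V^\dagger S_iV|0\rangle$ is in the state $|0\rangle$ outside the $r$-neighborhood of $S_i$. Choose a homotopic string with the same endpoints, whose $r$-neighborhood meets that of $S_i$ only inside $D\cup D_i$. The two strings agree up to a phase on $\mathcal H_a$. Hence $\varphi_i$ has weight $1-O(\eta)$ on a vector that is $|0\rangle$ outside $D\cup D_i$.

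The marginal of $\varphi_i$ on $D\cup D_i$ is exactly a product, since $V^\dagger S_iV$ has range $2r$. By the previous paragraph, it has an eigenvalue $1-O(\eta)$, and therefore so does each factor. The factor on $D$ does not depend on $i$, because the three strings coincide near $D$. It follows that

$$\varphi_i\approx|\beta\rangle_D\,|\beta_i\rangle_{D_i}\,|0\rangle$$

for unit vectors $\beta$ and $\beta_i$, with $\beta$ independent of $i$.

Choose a unitary $R_i$ on $D_i$ with $R_i|\beta_i\rangle=|0\rangle$, and set $\hat S_i=R_iV^\dagger S_iV$. Then $\hat S_i|0\rangle\approx|\beta\rangle|0\rangle$ for all three values of $i$. For $j\ne i$, the unitary $R_i$ commutes with $R_j$ and with $V^\dagger S_jV$. The $\hat S_i$ therefore have the same pairwise commutation phases as the $S_i$, and they also obey (B1).

Both $\hat S_1^\dagger\hat S_2\hat S_3^\dagger$ and $\hat S_3^\dagger\hat S_2\hat S_1^\dagger$ map $|\beta\rangle|0\rangle$ approximately to $|0\rangle$. Thus $|1-\theta(a)|=O(\sqrt\eta)$, which bounds $\eta$ from below. ∎

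## APPENDIX C: LOCAL REMOVAL OF PHASE ERRORS

Quasi-local decoders at weak noise are known [8]. We give a short version based on cluster counting [24].

Let $F_z$ be the set of edges with a phase error. Measuring the operators $A_vB_{v+\boldsymbol\delta}$ reveals $\partial F_z$, whatever the fermion configuration. Applying $Z$ on any edge set $M$ with $\partial M=\partial F_z$ returns the state to $\mathcal H_f$.

Give the $j$th edge the weight $1+2^{-j-1}$. Then distinct edge sets have distinct weights, and a lightest admissible set also has the fewest edges. Let $M$ be the lightest set with boundary $\partial F_z$. For each edge $i$, let $M_i$ be the lightest set whose boundary agrees with $\partial F_z$ at all vertices within distance $R$ of $i$. The decoder applies $Z_i$ exactly when $i\in M_i$. It is a local channel of range $O(R)$, and it succeeds if $M_i$ and $M$ agree on $i$ for every $i$.

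Suppose they disagree on some $i$. Let $\Lambda$ be the connected component of $F_z\cup M\cup M_i$ that contains $i$.

- Replacing $M$ or $M_i$ by $F_z$ inside $\Lambda$ preserves its boundary constraints. By minimality, each has at most $|F_z\cap\Lambda|$ edges in $\Lambda$. So $|F_z\cap\Lambda|\ge|\Lambda|/3$.
- If all vertices of $\Lambda$ were within distance $R$ of $i$, then $M\cap\Lambda$ and $M_i\cap\Lambda$ could be interchanged. They would then be equal, by uniqueness of the minimizers. So $|\Lambda|\ge R$.

Each edge touches six others, so at most $(6\mathrm e)^\ell$ connected sets of $\ell$ edges contain $i$. For each of them, the probability that at least a third of its edges lie in $F_z$ is at most $2^\ell p_z^{\ell/3}$. The failure probability is therefore at most

$$2L^2\sum_{\ell\ge R}\big(12\,\mathrm e\,p_z^{1/3}\big)^\ell.$$

For $p_z\le10^{-5}$ we have $12\,\mathrm e\,p_z^{1/3}<0.71$. With $R=\lceil10\ln L\rceil$, the bound tends to zero as $L\to\infty$.
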